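\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\ari}{\mathrm{ari}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}
\newcommand{\adr}[1]{\langle #1\rangle}

\begin{document}

\title{The Growth Rates of Indexed Languages\\
and of Order-Two Recursion Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is decidable whether a context-free language grows exponentially. We show
that for indexed languages, the next level of the higher-order hierarchy, this
problem is $\Sigma^0_3$-complete, and that the growth rate cannot be
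approximated.

We also determine which rates occur. The pairs of lower and upper growth rates
of indexed languages are precisely those of arbitrary decidable languages. In
particular, every limit of a computable sequence of rationals $\geq 1$ is a
growth rate. All this holds already for prefix-closed ET0L languages, and for
the trees generated by safe recursion schemes of order two.
\end{abstract}

\section{Introduction and Related Work}

A basic invariant of a formal language is the rate at which the number of its
words increases with their length. The logarithm of this rate is known as the
entropy of the language. Its reciprocal is the radius of convergence of the
generating function.

For context-free languages much is known. The generating function of an
unambiguous language is algebraic~\cite{CS63}, and its entropy can be
calculated from the grammar~\cite{Kuich70}. Incitti~\cite{Incitti01} and,
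independently, Bridson and Gilman~\cite{BG02} proved that every context-free
language grows either polynomially or exponentially. One can decide in
polynomial time which is the case~\cite{GKRS10}. For context-sensitive
languages, in contrast, Kaminger~\cite{Kaminger70} showed that the entropy is
not computable.

Aho's indexed languages~\cite{Aho68} lie in between. They share many
algorithmic properties with the context-free ones. Emptiness is decidable, and
the corresponding infinite trees, those of safe recursion schemes of order
two, have decidable monadic second order theories~\cite{KNU02}. Their growth,
however, has mainly been studied through examples. Grigorchuk and
Mach\`\i~\cite{GM99} found an indexed language of intermediate growth, which
Ciobanu, Elder and Ferov~\cite{CEF18} later showed to be EDT0L. Adams, Freden
and Mishna~\cite{AFM13} derived generating functions for many indexed
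grammars. They asked into what class these functions fit, and called for
automated tools to handle them. We settle the part of their question that
concerns the exponential order of the coefficients.
\begin{quote}
Which real numbers are growth rates of indexed languages? Given a grammar, can
one compute its growth rate, or at least decide whether the growth is
exponential?
\end{quote}
It turns out that the only restriction on the rates is the one that follows
from decidability of membership, and that both algorithmic questions have a
negative answer.

The usual route to such a result is to generate the valid computations of a
machine. It is closed here, because emptiness is decidable. Our languages
therefore contain codes of faulty computations as well as of valid ones. Each
code is followed by a stretch of forced letters and then by a stretch of free
letters, and every fault lowers the ratio of free to forced letters by a
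constant factor. This makes computations with many faults negligible. Those
with few faults remain significant, so we arrange for them to produce
essentially the right answer anyway.

Two ingredients are taken from earlier work. The first is to compare two
counters by means of exponential weights. This goes back to
Freivalds~\cite{Freivalds81}. The form we need, which compares an arithmetic
with a geometric mean, was used by Daviaud et al.~\cite{DJLMPW18} and by
Czerwi\'nski et al.~\cite{CLMPW22} to prove threshold problems for weighted
automata undecidable. Undecidability results for ratios of weighted automata
were also obtained by Chistikov et al.~\cite{CKMP22}. The second ingredient is
to prescribe an entropy by prescribing the density of freely chosen symbols.
Hochman and Meyerovitch~\cite{HM10} did this when they characterised the
entropies of multidimensional shifts of finite type. What we add is a
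translation of ratios of weighted automata into growth, together with a
fault-tolerant computation that controls these ratios on all words and at all
scales.

Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:trees} we
turn two weighted automata into a tree and count its nodes.
Section~\ref{sec:machines} introduces the fault-tolerant machine, and
Section~\ref{sec:weights} assigns weights to its computations. The main
theorem is proved in Section~\ref{sec:main}, and the questions above are
answered in Section~\ref{sec:cons}.

\section{Growth of Languages and Trees}\label{sec:prelim}

\begin{defi}[Growth Rates]
For a language $L$ let $\gamma_L(\ell)$ be the number of its words of length
$\ell$, or $1$ if there is none. The \emph{lower} and the \emph{upper growth
rate} of $L$ are
\[
\liminf_{\ell\to\infty}\gamma_L(\ell)^{1/\ell}
\qquad\text{and}\qquad
\limsup_{\ell\to\infty}\gamma_L(\ell)^{1/\ell}.
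\]
If they agree, we speak of \emph{the} growth rate. The language has
\emph{exponential growth} if its upper growth rate exceeds $1$.
\end{defi}

We number the children of a node in a tree from $0$ and identify each node
with its address. The nodes then form a prefix-closed language, and
$\gamma(\ell)$ is the size of level $\ell$. Logarithms are to base $2$.

A \emph{recursion scheme} has one equation $N\vec x=t$ for each of finitely
many simply typed non-terminals $N$. Here $t$ is an applicative term of ground
type $\iota$ over terminals, non-terminals and $\vec x$. Unfolding the start
symbol yields a possibly infinite tree. The scheme has \emph{order two} if all
parameters have types of the form $\iota\to\dots\to\iota$. Such a scheme is
\emph{safe} if parameters of function type precede those of ground type, and
no argument of function type contains a parameter of ground
type~\cite{KNU02}.

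An \emph{ET0L system} consists of an alphabet with a subset of terminal
letters, a start word, and finitely many \emph{tables}. A table assigns to
each letter a finite non-empty set of words. A derivation step chooses a table
and replaces all occurrences of letters, in parallel and independently, by
words from their sets. The language consists of the derivable terminal words.

We use three standard facts. ET0L languages are effectively closed under
rational transductions, and hence under taking prefixes~\cite{RS80}. They are
effectively indexed~\cite{Culik74}. Membership for indexed grammars is
decidable~\cite{Aho68}, so $\gamma_L$ can be computed from a grammar for $L$.

\begin{defi}[Rational Series]
A function $F\colon\Gamma^*\to\NN$ is a \emph{rational series} if there are a
row vector $\lambda\in\NN^d$, a column vector $\eta\in\NN^d$ and a monoid
morphism $\mu\colon\Gamma^*\to\NN^{d\times d}$ with $F(w)=\lambda\mu(w)\eta$.
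Equivalently, $F(w)$ is the total weight of the accepting runs on $w$ of a
finite automaton with weights in $\NN$.
\end{defi}

\begin{rem}\label{rem:closure}
Rational series are effectively closed under pointwise sums and products. They
include the characteristic functions of regular languages, the number of
occurrences of a letter, and the value of a string of digits in a fixed
base~\cite{BR11}. From the matrices one can compute a $c$ such that
$F(w)\le 2^{c|w|}$ for all non-empty $w$.
\end{rem}

\section{From Rational Series to Trees}\label{sec:trees}

Fix an integer $D\ge2$ and two rational series $F$ and $P$ over
$\Gamma=\{1,\dots,\nu\}$. We build a tree that contains, for every word $w$,
a path of length $P(w)$ followed by a complete $D$-ary tree of height $F(w)$.
These pieces hang from a skeleton that branches so slowly that it does not
affect the growth rates.

\begin{defi}
The \emph{address} of $w=j_1\dots j_n\in\Gamma^*$ is the binary word
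\[
\adr w=(1^{j_1}0)\,(0\,1^{j_2}0)\cdots(0^{n-1}1^{j_n}0)\;0^n\,0 .
\]
Its length is denoted by $h(w)$, so $h(w)=O(|w|^2+1)$. Let $L(F,P)$ be the set
of all prefixes of the words
\begin{equation}\label{eq:leaves}
\adr w\,0^{P(w)}\,u,\qquad w\in\Gamma^*,\quad u\in\{0,\dots,D-1\}^{F(w)}.
\end{equation}
\end{defi}

By taking a direct sum we may assume that $F(w)=\lambda\mu(w)\eta_F$ and
$P(w)=\lambda\mu(w)\eta_P$, with the same $\lambda$ and $\mu$ of dimension
$d$.

\begin{lem}\label{lem:et0l}
$L(F,P)$ is effectively an ET0L language.
\end{lem}
\begin{proof}
Take non-terminals $X,Y,A_1,\dots,A_d,B_1,\dots,B_d$. For $\eta\in\NN^d$ write
$A^\eta$ for $A_1^{\eta_1}\cdots A_d^{\eta_d}$, and similarly $B^\eta$. Let
$\mu(j)_i$ be the $i$th column of $\mu(j)$. The start word is
$XY0A^{\eta_P}B^{\eta_F}$. For each $j\in\Gamma$ there is a table
\[
X\to XY1^j0,\qquad Y\to0Y,\qquad
A_i\to A^{\mu(j)_i},\qquad B_i\to B^{\mu(j)_i}.
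\]
A final table erases $X$ and $Y$, replaces $A_i$ by $0^{\lambda_i}$, and
replaces $B_i$ by any word in $\{0,\dots,D-1\}^{\lambda_i}$. All tables leave
terminals unchanged.

Let $w=j_1\dots j_n$. Applying the tables $j_n,\dots,j_1$, in this order,
gives
\[
X\,(Y1^{j_1}0)\,(0Y1^{j_2}0)\cdots(0^{n-1}Y1^{j_n}0)\,0^nY0,
\]
followed by a word in the $A_i$ with letter counts $\mu(w)\eta_P$ and a word
in the $B_i$ with letter counts $\mu(w)\eta_F$. The final table turns this
into exactly the words~\eqref{eq:leaves} that belong to $w$. It remains to
take prefixes.
\end{proof}

\begin{lem}\label{lem:scheme}
$L(F,P)$ is effectively the set of nodes of the tree of a safe recursion
scheme of order two.
\end{lem}
\begin{proof}
Use terminals $\mathtt e,\mathtt a,\mathtt f,\mathtt g$ of arities $0,1,2,D$,
and the equations
\[
I\,x=x,\qquad C\,\varphi\,\psi\,x=\varphi(\psi\,x),\qquad
G\,x=\mathtt g\,x\dots x .
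\]
With $I$ and $C$ we can write down any finite composition of terms of type
$\iota\to\iota$. Let $\varphi^\eta$ be the composition of $\eta_i$ copies of
$\varphi_i$ for $i=1,\dots,d$, and similarly $\psi^\eta$. Add the equations
\begin{align*}
S&=N\,I\;\mathtt a^{\lambda_1}\dots\mathtt a^{\lambda_d}\;
        G^{\lambda_1}\dots G^{\lambda_d},\\
N\,\theta\,\vec\varphi\,\vec\psi
 &=\theta\Bigl(\mathtt f\;\bigl(\varphi^{\eta_P}(\psi^{\eta_F}\mathtt e)\bigr)\;
   \bigl(\mathtt f\,N_1(\dots(\mathtt f\,N_{\nu-1}(\mathtt a\,N_\nu))\dots)
   \bigr)\Bigr),
\end{align*}
where $N_j$ abbreviates
\[
N\,(C\,\mathtt a\,\theta)\;\varphi^{\mu(j)_1}\dots\varphi^{\mu(j)_d}\;
 \psi^{\mu(j)_1}\dots\psi^{\mu(j)_d}.
\]
All parameters of $N$ have type $\iota\to\iota$, and the equations for $I$,
$C$ and $G$ have only ground arguments on the right. So the scheme is safe.

By induction on $w$, in the call of $N$ reached through
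$N_{j_1},\dots,N_{j_n}$ the parameters denote $\theta=\mathtt a^{n}$,
$\varphi_i=\mathtt a^{v_i}$ and $\psi_i=G^{v_i}$, where $v=\lambda\mu(w)$.
This call places the tree $\mathtt a^{P(w)}(G^{F(w)}\mathtt e)$ at relative
address $0^n0$, and the call $N_j$ at relative address $0^n1^j0$. Hence the
leaves are the words~\eqref{eq:leaves}, and every node lies above a leaf.
\end{proof}

\begin{defi}
A word $w$ is \emph{active at level $\ell$} if
$0\le\ell-h(w)-P(w)\le F(w)$. Let $b(\ell)$ be the maximum of
$\ell-h(w)-P(w)$ over the active words, and $0$ if there is none.
\end{defi}

\begin{lem}\label{lem:count}
For $L=L(F,P)$ we have
$D^{b(\ell)}\le\gamma_L(\ell)\le2^{O(\sqrt\ell)}D^{b(\ell)}$.
\end{lem}
\begin{proof}
An active word $w$ contributes $D^{\ell-h(w)-P(w)}$ nodes to level $\ell$.
This gives the lower bound.

Let $J=\lceil\sqrt{2\ell}\,\rceil$. If $|w|\ge J$, the first $J$ bracketed
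factors of $\adr w$ have total length at least $\ell$. So active words are
shorter than $J$, and together they contribute at most
$(\nu+1)^JD^{b(\ell)}$ nodes. Every other node of level $\ell$ is a prefix of
some $\adr w0^{P(w)}$. It is determined by the first $J$ letters of $w$, or by
$w$ itself if $w$ is shorter. There are at most $(\nu+1)^J$ such nodes.
\end{proof}

\begin{exa}\label{ex:oscillate}
Let $F(w)=P(w)=2^{|w|}$ over a one-letter alphabet. Then $b(\ell)/\ell$
oscillates between $0$ and almost $1/2$. The upper growth rate is $\sqrt D$,
reflecting the ratio $F/(F+P)=1/2$. The lower growth rate is $1$, because the
heights of the pieces are too far apart. We shall close such gaps in
Section~\ref{sec:main}.
\end{exa}

\section{Counter Machines with Faults}\label{sec:machines}

A \emph{counter machine} has finitely many states and counters $1,\dots,\kappa$
with values in $\NN$. The current state and the set of counters that are zero
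determine at most one \emph{transition}. It specifies the next state and an
update $\Delta\in\{-1,0,1\}^\kappa$ that decrements no zero counter. Such
machines can carry out any algorithm~\cite{Minsky67}. We allow some
transitions to be coloured red or blue.

From now on let $r_1,r_2,\dots$ be a computable sequence of rationals in
$[0,1]$, given by a program, and put
\[
\beta=\liminf_k r_k,\qquad\alpha=\limsup_k r_k .
\]
We first replace the sequence by a machine that displays its values slowly.

\begin{lem}\label{lem:slow}
One can construct a counter machine $M$ that runs forever when started with
zero counters, and that has the following properties. Let $p_n$ and $q_n$ be
the numbers of red and blue steps among its first $n$ steps, and let
$s_n=p_n/(p_n+q_n)$, where $0/0=0$. Then
\begin{enumerate}
\item[(a)] $q_n\to\infty$;
\item[(b)] $\liminf_n s_n=\beta$ and $\limsup_n s_n=\alpha$;
\item[(c)] for every $k$ there is an $n_k\ge k$ such that $|s_m-r_k|\le1/k$
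whenever $n_k\le m\le kn_k$.
\end{enumerate}
\end{lem}
\begin{proof}
The machine keeps count of its red and blue steps, so it knows the current
ratio $s$. All its calculations are uncoloured. Stage $k=1,2,\dots$ has two
parts.

In the first part $M$ computes $r_k$ and makes one blue step. It then makes
red steps as long as $s<r_k-1/k$, and blue steps as long as $s>r_k+1/k$. At
least $k-1$ coloured steps precede this stage, so each coloured step changes
$s$ by at most $1/k$. Red steps drive $s$ towards $1$, and blue steps drive it
towards $0$. Hence this part ends, with $|s-r_k|\le1/k$. Let $n_k$ be the
total number of steps made by then.

In the second part $M$ makes at least $kn_k$ uncoloured steps. It can know
$n_k$ by timing successive parts with two counters alternately, and adding the
stopped counter to a running total.

Properties (a) and (c) are immediate. During stage $k\ge2$ the ratio stays
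within distance $2/(k-1)$ of the interval with end points $r_{k-1}$ and $r_k$.
Together with (c) this gives (b).
\end{proof}

A single wrong counter value may change the behaviour of $M$ completely. We
therefore run $M$ many times, always from scratch and under the control of a
clock.

\begin{defi}[The Machine $U$]
The machine $U$ has the counters of $M$ and three more, called $x,y,z$. It has
the states of $M$ and three more, called $\mathsf{copy}$, $\mathsf{clear}$ and
$\mathsf{halt}$. It starts in $\mathsf{copy}$, and $\mathsf{halt}$ has no
transitions.
\begin{itemize}
\item In $\mathsf{copy}$: if $x>0$, decrement $x$, increment $y$ and $z$, and
stay. Otherwise go to $\mathsf{clear}$.
\item In $\mathsf{clear}$: if $y$ or some counter of $M$ is positive, decrement
all positive ones among these, increment $x$ in case $y$ was positive, and
stay. Otherwise, if $z>0$, decrement $z$ and go to the initial state of $M$.
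Otherwise go to $\mathsf{halt}$.
\item In a state of $M$: if $x>0$, perform the transition of $M$, with its
colour, and simultaneously decrement $x$ and increment $y$. Otherwise go to
$\mathsf{clear}$.
\end{itemize}
No other transitions are coloured. From now on $\kappa$ is the number of
counters of $U$.
\end{defi}

Started with $x=n$ and all other counters zero, $U$ performs the first $n$
steps of $M$ exactly $n$ times and halts.

\begin{defi}[Histories]
A \emph{history with input $n\ge1$} is a sequence
$v_0,\delta_0,v_1,\dots,\delta_{T-1},v_T$ of vectors $v_t\in\NN^\kappa$ and
transitions $\delta_t$ of $U$ such that
\begin{itemize}
\item $v_0(x)=n$ and all other entries of $v_0$ are zero,
\item the $\delta_t$ form a path from $\mathsf{copy}$ to $\mathsf{halt}$, and
\item the zero entries of $v_t$ are exactly those required by $\delta_t$.
\end{itemize}
Let $\Delta_t$ be the update of $\delta_t$. The \emph{fault} at step $t$ is the
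vector $v_{t+1}-v_t-\Delta_t$. The \emph{error} $e$ of the history is the sum
of the absolute values of all entries of all its faults.

A \emph{round} consists of a step from $\mathsf{clear}$ to the initial state
of $M$ and the subsequent steps of $M$ before the return to $\mathsf{clear}$.
Its \emph{length} is the number of these steps of $M$. It is \emph{good} if
all its steps have fault zero.
\end{defi}

\begin{lem}\label{lem:faults}
Consider a history with input $n$ and error $e$.
\begin{enumerate}
\item[(a)] Each of the sums $v_t(x)+v_t(y)$, the length of each round, and the
number of rounds differ from $n$ by at most $e$.
\item[(b)] All but at most $e$ rounds are good. A good round of length $m$ has
$p_m$ red and $q_m$ blue steps.
\item[(c)] All counter values are at most $n+2e$, and $T\le5(n+e+1)^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Every update preserves $x+y$, which gives the first claim. Just before a
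round we have $y=0$, so $x$ equals $n$ plus the earlier faults in $x$ and $y$.
Just after the round we have $x=0$. Its length therefore equals $n$, plus
those earlier faults, plus the faults in $x$ during the round. No fault is
counted twice, so the deviation is at most $e$. Likewise, the number of
increments of $z$ equals $n$ plus the faults in $x$ during the loop at
$\mathsf{copy}$. The counter $z$ is zero at the start and before the last
step. So the number of its decrements, which is the number of rounds, equals
the number of its increments plus faults in $z$.

(b) Rounds are disjoint, so at most $e$ of them contain a non-zero fault. The
first step of a round requires all counters of $M$ to be zero. A good round
therefore follows the true run of $M$, whatever happened before.

(c) For $x$ and $y$ use (a). The counter $z$ is incremented at most $n+e$
times. A counter of $M$ is zero initially and just before each round, and a
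round increments it at most $n+e$ times. Faults add at most $e$ to any of
these counters.

Each loop step at $\mathsf{clear}$ lowers the maximum of $y$ and the counters
of $M$ by one, apart from faults. So there are at most $n+3e$ such steps in a
row. Put $Q=n+e+1$. The history has at most $Q$ steps from $\mathsf{copy}$. It
makes at most $Q$ visits to $\mathsf{clear}$, of at most $3Q$ steps each, and
at most $Q$ visits to $M$, of at most $Q$ steps each. Hence $T\le5Q^2$.
\end{proof}

\section{Weights of Histories}\label{sec:weights}

Let $\Sigma$ consist of the transitions of $U$ and of letters
$\mathtt c_1,\dots,\mathtt c_\kappa$. Write
$[v]=\mathtt c_1^{v(1)}\cdots\mathtt c_\kappa^{v(\kappa)}$. The \emph{code} of
a history is the word
\[
w=[v_0]\,\delta_0\,[v_1]\cdots\delta_{T-1}\,[v_T].
\]
The definition of a history only refers to states and zero tests, so the codes
form a regular language. A finite automaton cannot see the faults, but a ratio
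of two weighted automata can. This is the known comparison of means mentioned
in the introduction~\cite{Freivalds81,DJLMPW18,CLMPW22}. We prove the version
we need.

\begin{lem}\label{lem:means}
One can construct rational series $\geo$ and $\ari$ that vanish outside the
set of codes, such that every code $w$ with error $e$ satisfies
\[
2^{|w|}\le\geo(w)\le(4/5)^e\,\ari(w),
\]
and $\geo(w)=\ari(w)$ if $e=0$.
\end{lem}
\begin{proof}
Write $\Delta=\Delta^+-\Delta^-$ with $\Delta^\pm\in\{0,1\}^\kappa$ of disjoint
support. For a step $t<T$ and a counter $i$ put
\[
a_{ti}=v_t(i)+\Delta_t^+(i),\qquad a'_{ti}=v_{t+1}(i)+\Delta_t^-(i).
\]
Then $e=\sum_{t,i}|a_{ti}-a'_{ti}|$. Define
\[
\geo(w)=\prod_{t,i}2\cdot2^{a_{ti}+a'_{ti}},\qquad
\ari(w)=\prod_{t,i}\bigl(4^{a_{ti}}+4^{a'_{ti}}\bigr).
\]
If $|a_{ti}-a'_{ti}|=j$, the quotient of the corresponding factors is
$2/(2^j+2^{-j})$. This is $1$ for $j=0$, it is $4/5$ for $j=1$, and it is at
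most $2^{1-j}\le(4/5)^j$ for $j\ge2$. The comparison of $\geo$ and $\ari$
follows.

The value $\geo(w)$ is a product of letter weights. A transition with update
$\Delta$ has weight $2^{\kappa+\sum_i|\Delta(i)|}$. A letter $\mathtt c_i$ has
weight $2$ in $[v_0]$ and $[v_T]$, and weight $4$ elsewhere. Hence
$\geo(w)\ge2^{|w|}$, and an automaton that guesses which block is the last one
computes $\geo$.

Expanding $\ari(w)$ gives a sum over all sequences $Z_0,\dots,Z_{T-1}$ of sets
of counters, where $Z_t$ contains those $i$ for which $4^{a_{ti}}$ is chosen.
Take an automaton whose states are pairs $(Y,Z)$ of sets of counters. The
states $(\emptyset,Z)$ are initial and the states $(Y,\emptyset)$ are final.
On $\mathtt c_i$ it keeps its state, with a factor $4$ if $i\in Y$ and another
factor $4$ if $i\in Z$. On a transition with update $\Delta$ it moves from
$(Y,Z)$ to any $(\overline Z,Z')$, where $\overline Z$ is the complement of
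$Z$, with weight
\[
\prod_{i\in Z}4^{\Delta^+(i)}\prod_{i\notin Z}4^{\Delta^-(i)}.
\]
Its accepting runs on $w$ correspond to the summands, with the right weights.
Finally, multiply both series by the characteristic function of the codes.
\end{proof}

\begin{defi}
Let $\red(w)$ and $\blue(w)$ count the red and the blue transitions in $w$.
Define
\[
F(w)=\red(w)\,\geo(w),\qquad P(w)=(\blue(w)+1)\,\ari(w).
\]
For a code $w$ put $\rho(w)=F(w)/(F(w)+P(w))$.
\end{defi}

By Remark~\ref{rem:closure} the series $F$ and $P$ are rational. The next
proposition says that valid histories attain the ratios $s_n$, and that a
faulty history is essentially no better than some valid one of comparable
size.

\begin{prop}\label{prop:ratio}
One can compute a positive integer $c$ with the following properties.
\begin{enumerate}
\item[(a)] Every code $w$ satisfies $2^{|w|}\le P(w)\le F(w)+P(w)\le2^{c|w|}$.
\item[(b)] The code $w_n$ of the fault-free history with input $n$ satisfies
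$n^3/c\le|w_n|\le cn^3$, and $\rho(w_n)-s_n\to0$.
\item[(c)] Let $\varepsilon>0$. For every sufficiently long code $w$ there is
an $m$ with $|w|/c\le m^3\le c|w|$ and $\rho(w)\le s_m+\varepsilon$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:means} and Remark~\ref{rem:closure}.

Let $w$ be a code with input $n$ and error $e$. By Lemma~\ref{lem:faults}(c),
\begin{equation}\label{eq:length}
|w|\le T+(T+1)\kappa(n+2e)\le17\kappa(n+e+1)^3 .
\end{equation}
If $e\le n/4$, then by Lemma~\ref{lem:faults}(a) there are at least $3n/4$
rounds, each of length at least $3n/4$, and every block $[v_t]$ has at least
$3n/4$ letters. Together with~\eqref{eq:length} this gives
\begin{equation}\label{eq:cubic}
n^3/3\le|w|\le459\kappa\,n^3\qquad\text{if }e\le n/4 .
\end{equation}
For $e=0$ we have $\rho(w_n)=np_n/(np_n+nq_n+1)$. Since $q_n\to\infty$, this
proves (b).

For (c), suppose first that $e>n/4$. Then
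\[
\rho(w)\le\frac{F(w)}{P(w)}\le T\,(4/5)^e\le5(5e+1)^2(4/5)^e .
\]
By~\eqref{eq:length}, the error of such codes tends to infinity with their
length. So $\rho(w)\le\varepsilon$ if $w$ is long enough, and we may take
$m=\lceil|w|^{1/3}\rceil$.

Now suppose that $e\le n/4$. By~\eqref{eq:cubic}, the input of such codes
tends to infinity with their length. So we may assume that
$q=q_{\lceil3n/4\rceil}$ is at least $5/\varepsilon$. Let $R$ and $B$ be the
numbers of red and blue steps in good rounds. There are at least
$n-2e\ge n/2$ good rounds, and their lengths lie between $3n/4$ and $5n/4$.
Hence $B\ge nq/2$. Moreover, $R/(R+B)$ is a weighted average of the ratios
$s_m$ of the good rounds. It is therefore at most $s_m$ for some $m$ with
$3n/4\le m\le5n/4$. The remaining rounds contain at most $e(n+e)\le5en/4$ red
steps.

Put $\vartheta=\geo(w)/\ari(w)\le(4/5)^e\le1$. Then
\begin{align*}
\rho(w)=\frac{\vartheta\,\red(w)}{\vartheta\,\red(w)+\blue(w)+1}
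&\le\frac{\vartheta R}{\vartheta R+B}+\frac{\vartheta\,(\red(w)-R)}{B}\\
&\le\frac{R}{R+B}+\frac{5\,e\,(4/5)^e}{2q}
\;\le\;s_m+\frac5q\;\le\;s_m+\varepsilon ,
\end{align*}
where we used that $e(4/5)^e<2$ for all $e\in\NN$. By~\eqref{eq:cubic}, $m^3$
and $|w|$ agree up to a factor that depends only on $\kappa$.
\end{proof}

\section{Prescribing the Growth Rates}\label{sec:main}

The language $L(F,P)$ may still have gaps like those in
Example~\ref{ex:oscillate}. We fill them with scaled copies of the pieces. The
scaling factor is written on a second track of the code. This bounds it in
terms of $|w|$, so that every code still affects only a limited range of
levels.

\begin{thm}\label{thm:main}
Given an integer $D\ge2$ and a program for a sequence $r_1,r_2,\dots$ of
rationals in $[0,1]$, one can construct an ET0L system for a prefix-closed
language $L\subseteq\{0,\dots,D-1\}^*$ such that
\[
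\liminf_{\ell}\gamma_L(\ell)^{1/\ell}=D^{\liminf_k r_k},\qquad
\limsup_{\ell}\gamma_L(\ell)^{1/\ell}=D^{\limsup_k r_k}.
\]
One can also construct an indexed grammar for $L$, and a safe recursion scheme
of order two whose tree has $L$ as its set of nodes.
\end{thm}
\begin{proof}
Take $F$, $P$ and $c$ from Proposition~\ref{prop:ratio}. Put $K=2^{16c^3}$ and
$\Gamma=\Sigma\times\{0,\dots,K-1\}$. Reading the second track in base $K$, we
regard a word over $\Gamma$ as a pair $(w,t)$ with $w\in\Sigma^*$ and
$0\le t<K^{|w|}$. By Remark~\ref{rem:closure} the series
\[
F'(w,t)=t\,F(w),\qquad P'(w,t)=t\,P(w)
\]
are rational. Let $L=L(F',P')$. By Lemmata~\ref{lem:et0l}, \ref{lem:scheme}
and~\ref{lem:count}, it suffices to show that $b(\ell)/\ell$ has limit
inferior $\beta$ and limit superior $\alpha$.

\emph{Lower bounds.} For large $\ell$ let $n=n(\ell)\ge1$ be the greatest
integer with $2c^2n^3\le\log\ell$, and put $H=F(w_n)+P(w_n)$. By
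Proposition~\ref{prop:ratio}(a,b),
\[
H\le2^{c^2n^3}\le\sqrt\ell
\qquad\text{and}\qquad
\log\ell<2c^2(n+1)^3\le16c^3|w_n| .
\]
So $t=\lceil\ell/H\rceil\le\ell<K^{|w_n|}$, and $(w_n,t)$ is a word over
$\Gamma$. As $|w_n|\le\log\ell$, its address has length $h=O(\log^2\ell)$. The
number $j=\ell-h-tP(w_n)$ satisfies
\[
\rho(w_n)\,\ell-h-\sqrt\ell\;\le\;j\;\le\;tF(w_n).
\]
If $j\ge0$, then $(w_n,t)$ is active at level $\ell$. In either case
$b(\ell)\ge j$. Hence
\[
b(\ell)/\ell\ge s_{n(\ell)}-o(1).
\]
The function $n(\ell)$ tends to infinity and takes every positive value. By
Lemma~\ref{lem:slow}(b), the limit inferior of $b(\ell)/\ell$ is at least
$\beta$ and its limit superior is at least $\alpha$.

\emph{Upper bounds.} Suppose that $b(\ell)>0$, and let $(w,t)$ be an active
word attaining the maximum. Then $tF(w)>0$, so $w$ is a code and $t\ge1$. From
$b(\ell)\le tF(w)$ and $\ell\ge tP(w)+b(\ell)$ we obtain
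\[
\frac{b(\ell)}\ell\le\frac{b(\ell)}{tP(w)+b(\ell)}\le\rho(w).
\]
Moreover, for a constant $c_1$,
\[
2^{|w|}\le P(w)\le\ell\le h(w,t)+K^{|w|}2^{c|w|}\le2^{c_1|w|}.
\]
Thus $|w|$ lies between $(\log\ell)/c_1$ and $\log\ell$. By
Proposition~\ref{prop:ratio}(c) there is a positive integer $c_2$ with the
following property. For every $\varepsilon>0$ and all sufficiently large
$\ell$, either $b(\ell)=0$ or
\begin{equation}\label{eq:upper}
b(\ell)/\ell\le s_m+\varepsilon
\quad\text{for some $m$ with}\quad(\log\ell)/c_2\le m^3\le c_2\log\ell .
\end{equation}
As these $m$ tend to infinity with $\ell$, the limit superior is at most
$\alpha$.

For the limit inferior consider the levels $\ell_k=2^{c_2n_k^3}$, with $n_k$
as in Lemma~\ref{lem:slow}(c). If $k\ge c_2$, every $m$ allowed
in~\eqref{eq:upper} satisfies $n_k\le m\le kn_k$. Hence
$b(\ell_k)/\ell_k\le r_k+1/k+\varepsilon$ for all large $k$, and the limit
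inferior is at most $\beta$.
\end{proof}

\section{Classification and Undecidability}\label{sec:cons}

\begin{thm}\label{thm:class}
For a pair $(\sigma,\tau)$ of real numbers the following are equivalent.
\begin{enumerate}
\item[(a)] They are the lower and upper growth rate of an indexed language.
\item[(b)] They are the lower and upper growth rate of a decidable language.
\item[(c)] They are the limit inferior and limit superior of a bounded
computable sequence of rationals $\ge1$.
\item[(d)] They are the lower and upper growth rate of a prefix-closed ET0L
language that is the set of nodes of the tree of a safe order-two recursion
scheme.
\end{enumerate}
\end{thm}
\begin{proof}
The implications from (d) to (a) and from (a) to (b) were recalled in
Section~\ref{sec:prelim}. If $L$ is decidable, we can approximate
$\gamma_L(\ell)^{1/\ell}$ to within $1/\ell$ by a rational $\ge1$. This gives
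(c). Given a sequence $a_k$ as in (c), choose an integer upper bound $D\ge2$
and compute rationals $r_k\in[0,1]$ within $1/k$ of $\log_Da_k$. Then
Theorem~\ref{thm:main} gives (d).
\end{proof}

\begin{rem}
In the arithmetical hierarchy of real numbers~\cite{ZW01}, the upper growth
rates of indexed languages are thus the $\Pi_2$ reals $\ge1$, and the lower
growth rates are the $\Sigma_2$ reals $\ge1$. The growth rates that exist as
limits are the $\Delta_2$ reals $\ge1$. These include $\pi$, and also numbers
that encode the halting problem. The same description applies to every class
of decidable languages that contains the ET0L languages. In particular,
grammars of order greater than two have no further growth rates.
\end{rem}

\begin{thm}\label{thm:undec}
Let $L$ be given by an indexed grammar or by an ET0L system.
\begin{enumerate}
\item[(a)] Deciding whether $L$ has exponential growth is
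$\Sigma^0_3$-complete.
\item[(b)] Deciding whether the lower growth rate of $L$ exceeds $1$ is
$\Sigma^0_2$-complete.
\item[(c)] Even under the promise that the growth rate exists and is either
$1$ or $2$, no algorithm can tell which is the case.
\end{enumerate}
The lower bounds hold for binary alphabets, and also for the at most binary
branching trees given by safe recursion schemes of order two.
\end{thm}
\begin{proof}
The two properties are expressed by
\[
\exists j\,\forall i\,\exists\ell>i.\;\gamma_L(\ell)^j\ge2^\ell
\qquad\text{and}\qquad
\exists j\,\exists i\,\forall\ell>i.\;\gamma_L(\ell)^j\ge2^\ell,
\]
which gives the upper bounds. For the lower bounds we apply
Theorem~\ref{thm:main} with $D=2$.

(a) A $\Sigma^0_3$ statement can be effectively rewritten as ``some $W_i$ is
infinite'', for a uniformly enumerable family $W_0,W_1,\dots$ of sets, since
infinity of enumerable sets is $\Pi^0_2$-complete~\cite{Soare87}. Let $k$
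enumerate the pairs $(i,t)$ without repetition. Put $r_k=2^{-i}$ if a new
element enters $W_i$ at stage $t$, and $r_k=0$ otherwise. Then
$\limsup_kr_k>0$ if and only if some $W_i$ is infinite.

(b) Given an enumerable set $W$, put $r_k=0$ if a new element enters $W$ at
stage $k$, and $r_k=1$ otherwise. Then $\liminf_kr_k>0$ if and only if $W$ is
finite.

(c) Given a Turing machine, put $r_k=1$ if it halts within $k$ steps, and
$r_k=0$ otherwise. The growth rate is $2$ if the machine halts, and $1$ if it
does not.
\end{proof}

The example of Grigorchuk and Mach\`\i\ grows like $2^{\Theta(\sqrt\ell)}$,
far below any exponential. In general there is no effective gap of this kind.

\begin{cor}
There is an ET0L language $L$ of growth rate $1$ for which no computable
function $f$ satisfies $\gamma_L(\ell)\le2^{\ell/j}$ for all $j\ge1$ and all
$\ell\ge f(j)$.
\end{cor}
\begin{proof}
The existence of such an $f$ implies growth rate $1$. It is a $\Sigma^0_3$
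property of the system, as it says that there is a program that is total and
satisfies a $\Pi^0_1$ condition. Having growth rate $1$ is $\Pi^0_3$-complete
by Theorem~\ref{thm:undec}(a). So the two properties differ.
\end{proof}

Our results locate the boundary between exponential and subexponential growth.
They do not settle whether \emph{polynomial} growth of an indexed language is
decidable. A fault costs a constant factor in the density of free letters,
which is the right scale for an exponential rate. Polynomial growth depends on
comparing the number of free letters with the logarithm of the length, and
there a constant factor in the length is not noticed. That question seems to
need a different idea.

\begin{thebibliography}{99}

\bibitem{AFM13} J.~Adams, E.~Freden and M.~Mishna. From indexed grammars to
generating functions. \emph{RAIRO Theor. Inform. Appl.} 47:325--350, 2013.

\bibitem{Aho68} A.~V. Aho. Indexed grammars---an extension of context-free
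grammars. \emph{J. ACM} 15:647--671, 1968.

\bibitem{BR11} J.~Berstel and C.~Reutenauer. \emph{Noncommutative Rational
Series with Applications}. Cambridge University Press, 2011.

\bibitem{BG02} M.~R. Bridson and R.~H. Gilman. Context-free languages of
sub-exponential growth. \emph{J. Comput. System Sci.} 64, 2002.

\bibitem{CKMP22} D.~Chistikov, S.~Kiefer, A.~S. Murawski and D.~Purser. The
big-O problem. \emph{Log. Methods Comput. Sci.} 18, 2022. arXiv:2007.07694.

\bibitem{CS63} N.~Chomsky and M.-P. Sch\"utzenberger. The algebraic theory of
context-free languages. In \emph{Computer Programming and Formal Systems}.
North-Holland, 1963.

\bibitem{CEF18} L.~Ciobanu, M.~Elder and M.~Ferov. Applications of L systems to
group theory. \emph{Internat. J. Algebra Comput.} 28, 2018. arXiv:1705.02809.

\bibitem{Culik74} K.~\v Culik II. On some families of languages related to
developmental systems. \emph{Internat. J. Comput. Math.} 4, 1974.

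\bibitem{CLMPW22} W.~Czerwi\'nski, E.~Lefaucheux, F.~Mazowiecki, D.~Purser and
M.~A. Whiteland. The boundedness and zero isolation problems for weighted
automata over nonnegative rationals. In \emph{LICS}, 2022. arXiv:2205.13516.

\bibitem{DJLMPW18} L.~Daviaud, M.~Jurdzi\'nski, R.~Lazi\'c, F.~Mazowiecki,
G.~A. P\'erez and J.~Worrell. When is containment decidable for probabilistic
automata? In \emph{ICALP}, 2018. arXiv:1804.09077.

\bibitem{Freivalds81} R.~Freivalds. Probabilistic two-way machines. In
\emph{MFCS}, 1981.

\bibitem{GKRS10} P.~Gawrychowski, D.~Krieger, N.~Rampersad and J.~Shallit.
Finding the growth rate of a regular or context-free language in polynomial
time. \emph{Internat. J. Found. Comput. Sci.} 21, 2010.

\bibitem{GM99} R.~I. Grigorchuk and A.~Mach\`\i. An example of an indexed
language of intermediate growth. \emph{Theoret. Comput. Sci.} 215, 1999.

\bibitem{HM10} M.~Hochman and T.~Meyerovitch. A characterization of the
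entropies of multidimensional shifts of finite type. \emph{Ann. of Math.} 171,
2010.

\bibitem{Incitti01} R.~Incitti. The growth function of context-free languages.
\emph{Theoret. Comput. Sci.} 255, 2001.

\bibitem{Kaminger70} F.~P. Kaminger. The noncomputability of the channel
capacity of context-sensitive languages. \emph{Information and Control} 17,
1970.

\bibitem{KNU02} T.~Knapik, D.~Niwi\'nski and P.~Urzyczyn. Higher-order pushdown
trees are easy. In \emph{FoSSaCS}, 2002.

\bibitem{Kuich70} W.~Kuich. On the entropy of context-free languages.
\emph{Information and Control} 16, 1970.

\bibitem{Minsky67} M.~L. Minsky. \emph{Computation: Finite and Infinite
Machines}. Prentice-Hall, 1967.

\bibitem{RS80} G.~Rozenberg and A.~Salomaa. \emph{The Mathematical Theory of L
Systems}. Academic Press, 1980.

\bibitem{Soare87} R.~I. Soare. \emph{Recursively Enumerable Sets and Degrees}.
Springer, 1987.

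\bibitem{ZW01} X.~Zheng and K.~Weihrauch. The arithmetical hierarchy of real
numbers. \emph{Math. Log. Q.} 47, 2001.

\end{thebibliography}

\end{document}
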